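\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\poly}{poly}

\title{Scheduling Kernels via Tie-Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knop and Kouteck\'y showed that minimizing the makespan or the weighted sum of completion times on unrelated machines has a polynomial kernel, even with binary multiplicities of jobs and machines. The parameters are the largest processing time, the number of job types, and the number of machine kinds. Their proof rests on a proximity theorem for the Configuration LP, a dedicated bound on a Graver basis, and an algorithm for integer programs of bounded treewidth.

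We give a short proof that uses none of these three results. We perturb the weights so that no two job types have the same Smith ratio. The pigeonhole principle then shows that, under any job prices, all cheapest schedules of a single machine nearly coincide. This fact solves the separation problem. It also lets us round the LP naively to an optimal schedule for almost the right set of jobs. A standard exchange argument and the theorem of Frank and Tardos finish the proof.
\end{abstract}

\section{Introduction}

Preprocessing is the first thing one tries on a hard instance, and kernelization studies what it can guarantee. A polynomial kernel turns an instance, in polynomial time, into an equivalent one whose size is polynomial in a chosen parameter~\cite{FLSZ}. In scheduling, a natural parameter is the largest processing time $p_{\max}$. Mnich and Wiese~\cite{MW} asked whether makespan minimization on identical machines has a polynomial kernel for this parameter. Knop and Kouteck\'y~\cite{KK} found one.

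\begin{corollary}[\cite{KK}]\label{cor:P}
Parameterized by $p_{\max}$, the problem $P||C_{\max}$ has a polynomial kernel.
\end{corollary}

Their main theorem covers a much wider setting. There are $n_j$ jobs of \emph{type} $j\in[\tau]$ and $m_i$ machines of \emph{kind} $i\in[\kappa]$. A job of type $j$ has weight $w_j$ and takes time $p^i_j$ on a machine of kind $i$. These numbers and a bound $k$ are nonnegative integers written in binary. A schedule runs every job without interruption on some machine, and each machine runs one job at a time. The problem $R|HM|C_{\max}$ asks for a schedule that ends by time $k$. The problem $R|HM|\sum w_jC_j$ asks for a schedule whose weighted sum of completion times is at most $k$.

\begin{theorem}[\cite{KK}]\label{thm:main}
Parameterized by $\tau$, $\kappa$ and $p_{\max}$, both $R|HM|C_{\max}$ and $R|HM|\sum w_jC_j$ have a polynomial compression into quadratic huge $N$-fold IP, the latter parameterized by the number of block types $\bar\tau$, the block dimension $t$, and the largest matrix entry $\|E\|_\infty$.
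\end{theorem}

We give a simpler proof of Theorem~\ref{thm:main}. Besides LP duality, it uses four classical results: Smith's rule, the Steinitz lemma, the ellipsoid method, and the theorem of Frank and Tardos.

\paragraph{Configuration LP.}
We keep the outline of~\cite{KK}: solve the Configuration LP, deduce that most of the schedule can be fixed, and shrink the remaining numbers. The first two steps are the hard ones there. Solving the LP takes an algorithm for integer programs of bounded dual treewidth, together with a polynomial bound on a Graver basis (the hill-cutting lemma). Next, the configurations that the LP uses on one machine kind may be far apart. The fractional part of the solution is therefore represented by averaged machines, and a proximity theorem of Knop et al.~\cite{KKLMO} is imported to compare these with an integer optimum.

One observation removes both difficulties. Both problems are special cases of minimizing $\sum w_jC_j$ under a common deadline, and there we may perturb the weights so that the ratios $w_j/p^i_j$ on each kind are distinct. Now offer a price for each job type. The net cost of a job is the integral of a linear function over the time it runs. The lower envelope of these lines dictates, up to $p_{\max}^2$, when a cheapest one-machine schedule passes from one type to the next (Lemma~\ref{lem:window}). Hence such a schedule is a shortest path in a small graph. Moreover, the configurations that the LP uses on one kind are nearly equal, so any of them can fill the leftover machines.

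\paragraph{Huge $N$-fold IP.}
After this rounding we hold an integral solution that is exactly optimal for a slightly wrong right-hand side. We call it an \emph{anchor}; Section~\ref{sec:nfold} has the definitions. An anchor is all that a kernel needs.

\begin{theorem}\label{thm:anchor}
Given a quadratic huge $N$-fold IP and an anchor with $q$ classes and error $\delta$, one can compute in polynomial time an equivalent instance with $q$ block types, whose blocks are among the original ones, and whose size is $\poly(q,r,s,t,\log\Delta,\log\delta)$.
\end{theorem}

With one more rounding step, which Theorem~\ref{thm:main} does not need, we also recover the conditional kernel of Knop and Kouteck\'y.

\begin{theorem}[\cite{KK}]\label{thm:cond}
On instances whose separation problem can be solved in polynomial time, quadratic huge $N$-fold IP has a kernel of size polynomial in $\bar\tau$, $t$ and $\|E\|_\infty$.
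\end{theorem}

\paragraph{Related Work.}
Apart from~\cite{KK,KKLMO}, the closest work is that of Cslovjecsek et al.~\cite{CEHRW}. They prove proximity for linear objectives by first passing from the LP optimum to a nearby integer point of the same face, and an anchor plays the role of that point. Our Lemma~\ref{lem:prox} is a sensitivity argument in the manner of Cook et al.~\cite{CGST} and Hochbaum and Shanthikumar~\cite{HS}. It applies the Steinitz lemma twice, as do Eisenbrand, Hunkenschr\"oder and Klein~\cite{EHK}, who build on~\cite{EW}. We claim no novelty for that lemma. The separable quadratic model is from~\cite{KK18}, and formula~\eqref{eq:integral} is the mean busy time identity~\cite{GQSSW}. Exchanging blocks of equal length is a familiar way to balance machines~\cite{MW,HKS}. Treating the threshold as one more coordinate in the Frank--Tardos theorem follows~\cite{EKMR}. What we add is the tie-breaking, Lemma~\ref{lem:window}, and its use for both separation and rounding.

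For makespan on identical machines, Jansen, Kahler and Wambsganz~\cite{JKW} construct a small equivalent instance directly. Their algorithm takes time $p_{\max}^{O(\tau)}$, so it is not a kernelization.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\{y\}=y-\lfloor y\rfloor$ for the fractional part of $y$. Vectors are set in boldface, and $|I|$ is the encoding length of an instance $I$.

\subsection{Kernel and Compression}

A \emph{polynomial compression} is a polynomial-time algorithm that maps an instance of one problem to an instance of another with the same answer, such that the size and the parameter of the output are polynomial in the parameter of the input. It is a \emph{polynomial kernel} if the two problems coincide.

\begin{proposition}[Frank and Tardos~\cite{FT}]\label{prop:FT}
Given $\ve w\in\Q^d$ and a positive integer $M$, one can compute in polynomial time a vector $\tilde{\ve w}\in\Z^d$ with $\|\tilde{\ve w}\|_\infty\le 2^{4d^3}M^{d(d+2)}$ such that $\tilde{\ve w}\ve v$ and $\ve w\ve v$ have the same sign for all $\ve v\in\Z^d$ with $\|\ve v\|_1<M$.
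\end{proposition}

\subsection{Scheduling Notation}

Put $p=p_{\max}$ and $n=\sum_j n_j$. We discard kinds without machines. If then $p^i_j=0$ for some $i$, we discard type $j$, since its jobs can run at time $0$ at no cost. An instance left without kinds or types is trivial. Thus we assume that all $m_i$ and all $p^i_j$ are positive.

\emph{Smith's rule}~\cite{Smith} states that, on one machine, $\sum w_jC_j$ is minimized by running the jobs without idle time in nonincreasing order of weight divided by processing time.

\subsection{Conformal Order and Zero Sums}

Write $\ve h\sqsubseteq\ve v$ if every $h_\nu$ lies between $0$ and $v_\nu$. If $f$ is a separable convex quadratic function and $\ve h\sqsubseteq\ve x'-\ve x$, then
\begin{equation}\label{eq:exchange}
f(\ve x+\ve h)+f(\ve x'-\ve h)\le f(\ve x)+f(\ve x').
\end{equation}
Indeed, a coordinate with quadratic coefficient $a\ge0$ contributes $2ah_\nu(x'_\nu-x_\nu-h_\nu)\ge0$ to the right side minus the left side.

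The \emph{Steinitz lemma}~\cite{GS} states that vectors in $[-H,H]^d$ with sum zero can be ordered so that all partial sums lie in $[-dH,dH]^d$. We use two well-known consequences~\cite{EW,EHK}.

\begin{lemma}\label{lem:zero}
Let $d$ and $H$ be positive integers.
\begin{enumerate}
\item[(a)] A finite family of integer vectors in $[-H,H]^d$ with sum zero can be partitioned into subfamilies with sum zero and at most $(2dH+1)^d$ members each.
\item[(b)] Let $B$ be an integer matrix with $d$ rows and entries in $[-H,H]$. Every integer vector $\ve v$ with $B\ve v=\ve 0$ is a sum of nonzero integer vectors $\ve g\sqsubseteq\ve v$ with $B\ve g=\ve 0$ and $\|\ve g\|_1\le(2dH+1)^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If there are more than $(2dH+1)^d$ vectors, then two nonempty prefixes of the Steinitz order have the same sum. This splits the family into two smaller families with sum zero, and we recurse. (b) Write $\ve v$ as a sum of $\|\ve v\|_1$ signed unit vectors and apply (a) to their images under $B$.
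\end{proof}

\subsection{Huge $N$-fold Integer Programming}\label{sec:nfold}

An instance of \emph{quadratic huge $N$-fold IP} has $\bar\tau$ block types. Type $i$ has a multiplicity $\mu^i$, blocks $E^i_1\in\Z^{r\times t}$ and $E^i_2\in\Z^{s\times t}$, a separable convex quadratic function $f^i$, and a set of \emph{configurations}
\[
\CC^i=\{\ve c\in\Z^t \mid E^i_2\ve c=\ve b^i,\ \ve l^i\le\ve c\le\ve u^i\}
\]
given by integer vectors $\ve b^i,\ve l^i,\ve u^i$. An \emph{assignment} $\ve x$ consists of $N=\sum_i\mu^i$ \emph{bricks}, of which $\mu^i$ have type $i$ and take values in $\CC^i$. Let $f(\ve x)$ and $A\ve x$ be the sums of $f^i(\ve c)$ and $E^i_1\ve c$ over its bricks. Given $\ve b^0\in\Z^r$, a \emph{solution} is an assignment with $A\ve x=\ve b^0$. The question is whether some solution has $f(\ve x)\le k$.

All numbers are written in binary, and $\Delta=\max\{1,\|E\|_\infty\}$ bounds the absolute values of the entries of the blocks. We allow $f$ and $k$ to be rational. Multiplying by a common denominator makes the objective integral, as~\cite{KK} requires.

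An \emph{anchor with error $\delta$}, for a positive integer $\delta$, is an assignment $\ve x$ such that
\begin{enumerate}
\item[(A1)] $\|A\ve x-\ve b^0\|_\infty\le\delta$, and
\item[(A2)] $f(\ve x)\le f(\ve x')$ for every assignment $\ve x'$ with $A\ve x'=A\ve x$.
\end{enumerate}
Bricks of equal type and value form a \emph{class}. An anchor is encoded by listing its classes with their sizes.

\subsection{The Configuration LP}

The Configuration LP has a variable $y(i,\ve c)\ge0$ for each type $i$ and each $\ve c\in\CC^i$:
\[
\min\sum_{i,\ve c}f^i(\ve c)\,y(i,\ve c):\qquad
\sum_{i,\ve c}y(i,\ve c)\,E^i_1\ve c=\ve b^0,\qquad
\sum_{\ve c}y(i,\ve c)=\mu^i\quad(i\in[\bar\tau]).
\]
If it is infeasible, the instance has no solution. For \emph{prices} $\ve\alpha\in\Q^r$, call $\ve c\in\CC^i$ \emph{tight} if it minimizes $f^i(\ve c)-\ve\alpha E^i_1\ve c$ over $\CC^i$. The \emph{separation problem} is to find a tight configuration for given $i$ and $\ve\alpha$, or to report that $\CC^i$ is empty. Solving it separates over the dual LP, which has $r+\bar\tau$ variables and constraints of polynomial encoding length. The ellipsoid method therefore gives the following.

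\begin{proposition}[{\cite[Theorem 6.4.9 and Lemma 6.5.15]{GLS}}]\label{prop:LP}
In polynomial time, with an oracle for the separation problem, one can decide whether the Configuration LP is feasible and, if so, find an optimum $\ve y$ with at most $r+\bar\tau$ nonzero entries.
\end{proposition}

Let $\ve\alpha$ be the prices in an optimal dual solution. By complementary slackness, every configuration in the support of $\ve y$ is tight for $\ve\alpha$. Suppose that we pick a tight $\hat{\ve c}^i\in\CC^i$ for each type. The \emph{rounding} of $\ve y$ is the assignment $\ve x$ with $\lfloor y(i,\ve c)\rfloor$ bricks of type $i$ and value $\ve c$ for all $i$ and $\ve c$, in which the remaining $\sum_{\ve c}\{y(i,\ve c)\}$ bricks of type $i$ have value $\hat{\ve c}^i$. All its bricks are tight, so it minimizes $f(\ve x)-\ve\alpha A\ve x$ over all assignments. Hence it satisfies (A2). Its error is governed by
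\begin{equation}\label{eq:error}
A\ve x-\ve b^0=\sum_{i,\ve c}\{y(i,\ve c)\}\,E^i_1(\hat{\ve c}^i-\ve c).
\end{equation}

\section{Compressing Scheduling to Quadratic Huge $N$-fold IP}

The scheduling part of the proof is the next lemma, which we prove in Sections~\ref{sec:model}--\ref{sec:round}.

\begin{lemma}\label{lem:sched}
From an instance $I$ of $R|HM|C_{\max}$ or $R|HM|\sum w_jC_j$ one can construct, in time $\poly(|I|)$, an equivalent quadratic huge $N$-fold IP with $\bar\tau=\kappa$, $r=s=\tau$, $t=2\tau$ and $\Delta\le p$. In time $\poly(|I|,p)$ one can then either conclude that it has no solution, or find an anchor with at most $\tau+\kappa$ classes and error $4p^2(\tau+\kappa)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $p>|I|$, the program of Lemma~\ref{lem:sched} already has size $\poly(p)$, and we output it. Otherwise the whole lemma runs in time $\poly(|I|)$. We output a fixed no-instance if it finds that there is no solution, and apply Theorem~\ref{thm:anchor} if it finds an anchor. The result has size $\poly(\tau,\kappa,\log p)$. In all cases $\bar\tau\le\tau+\kappa$, $t\le2\tau$ and $\|E\|_\infty\le p$.
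\end{proof}

Kernels follow from the compression in the same way as in~\cite{KK}.

\begin{corollary}\label{cor:R}
Parameterized by $\tau$, $\kappa$ and $p_{\max}$, the problems $R||C_{\max}$ and $R||\sum w_jC_j$ have polynomial kernels, in both the explicit and the high-multiplicity encoding.
\end{corollary}

\begin{proof}[Proof of Corollaries~\ref{cor:P} and~\ref{cor:R}]
Eisenbrand and Shmonin~\cite{ES} showed that a nonnegative integer combination of integer vectors in $[-M,M]^d$ is also such a combination of at most $2d\log_2(4dM)$ of them. Make the objective integral and apply this to the vectors $(E^i_1\ve c,\ve e_i,f^i(\ve c))$ with $\ve c\in\CC^i$, where $\ve e_i$ is the $i$-th unit vector. It follows that every yes-instance of quadratic huge $N$-fold IP has a witness with polynomially many classes. So this problem is in NP.

The problems $P||C_{\max}$ and $P||\sum w_jC_j$ are strongly NP-hard~\cite{GJ}. The output of Theorem~\ref{thm:main} therefore reduces to an instance of either one whose size and processing times are polynomial in $\tau$, $\kappa$ and $p$. An explicit instance can be converted to the high-multiplicity encoding in polynomial time, so both encodings are covered. For $P||C_{\max}$ we have $\kappa=1$ and $\tau\le p$.
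\end{proof}

\subsection{One Model for Both Objectives}\label{sec:model}

We first pass to the following question: is there a schedule that ends by time $T$ and has \emph{cost} $\sum w_jC_j$ at most $k$? For $R|HM|\sum w_jC_j$ we take $T=np$. For $R|HM|C_{\max}$ we take $T=k$ and then reset $k$ and all weights to zero. Deleting idle time never hurts, so only schedules with integral completion times matter.

\begin{lemma}[Tie-breaking]\label{lem:ties}
We may assume that all weights are positive and that, for each kind $i$, the ratios $w_j/p^i_j$ are pairwise distinct.
\end{lemma}

\begin{proof}
Let $K=(nT+p)(p+1)^\tau+1$. Replace $w_j$ by $w'_j=Kw_j+(p+1)^j$ and $k$ by $Kk+K-1$. The new cost of a schedule ending by time $T$ is $K$ times its old cost plus a number between $0$ and $K-1$. The old cost is an integer, so the answer is unchanged. For $j>h$, the integer $w'_jp^i_h-w'_hp^i_j$ is congruent modulo $K$ to $(p+1)^jp^i_h-(p+1)^hp^i_j$. This number lies strictly between $0$ and $K$, so the two ratios differ.
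\end{proof}

Fix a kind $i$ and write $p_j=p^i_j$ and $\rho_j=w_j/p_j$. For this kind, renumber the types so that $\rho_1>\dots>\rho_\tau>\rho_{\tau+1}:=0$. By Smith's rule, we may assume that a machine runs $v_1$ jobs of type $1$, then $v_2$ jobs of type $2$, and so on, finishing type $j$ at time $z_j$. Accordingly, with $z_0=0$, let
\[
\CC^i=\{(\ve v,\ve z)\in\{0,\dots,T\}^{2\tau}\mid z_j=z_{j-1}+p_jv_j\text{ for all }j\in[\tau]\}.
\]
A job of type $j$ that completes at time $C$ costs
\begin{equation}\label{eq:integral}
w_jC=\int_{C-p_j}^{C}\Bigl(\rho_j\xi+\frac{w_j}2\Bigr)\,d\xi .
\end{equation}
Summing over the jobs, the cost of the machine is
\[
f^i(\ve v,\ve z)=\frac12\sum_{j=1}^{\tau}\bigl((\rho_j-\rho_{j+1})z_j^2+w_jp_jv_j\bigr),
\]
a separable convex quadratic function. Let $E^i_1$ map $(\ve v,\ve z)$ to $\ve v$, listed in the original order of the types. Let $\mu^i=m_i$ and $\ve b^0=(n_1,\dots,n_\tau)$. The solutions of this program are exactly the schedules that follow Smith's rule and end by time $T$. This proves the first half of Lemma~\ref{lem:sched}.

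\subsection{Solving the Separation Problem}

Keep the kind $i$ and its numbering of the types, and fix prices $\ve\alpha\in\Q^\tau$, numbered in the same way.

\begin{lemma}[Windows]\label{lem:window}
One can compute in polynomial time numbers $\theta_1,\dots,\theta_\tau$ such that every tight configuration $(\ve v,\ve z)$ satisfies $|z_j-\theta_j|<p^2$ for all $j\in[\tau]$.
\end{lemma}

\begin{proof}
Regard each unit of idle time as a job of an extra type $\tau+1$, with length $1$, weight $0$ and price $0$. A configuration is then a tiling of $[0,T]$ by jobs, sorted by type. The \emph{net cost} of a job is its cost minus its price. By~\eqref{eq:integral}, for a job of type $h$ this is the integral, over the time it runs, of the line
\[
L_h(\xi)=\rho_h\xi+\frac{w_h}2-\frac{\alpha_h}{p_h}.
\]
By Smith's rule, sorting a tiling does not increase its net cost. So a tight configuration has the least net cost among all tilings, sorted or not.

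Fix $j\in[\tau]$. The function $\min_{h\le j}L_h-\min_{h>j}L_h$ is continuous and piecewise linear with positive slopes, so it has a unique zero $\theta$. This is a crossing point of two lines, and we find it by trying all pairs. Let $a\le j<b$ attain the two minima at $\theta$. No line lies below $L_a(\theta)=L_b(\theta)$ at $\theta$, so comparing slopes gives
\[
L_b(\xi)<L_h(\xi)\quad\text{for }\xi>\theta,\ h\le j,
\qquad\qquad
L_a(\xi)<L_h(\xi)\quad\text{for }\xi<\theta,\ h>j .
\]
Let $\theta_j$ be the point of $[0,T]$ nearest to $\theta$, and consider a tight configuration.

Suppose that $z_j\ge\theta_j+p^2$. Then $\theta_j<T$, so $\theta_j\ge\theta$. There are at least $p$ jobs before time $z_j$. The last $p_b$ of them have types at most $j$ and lie in $[\theta_j,z_j]$. Two of their $p_b+1$ endpoints are congruent modulo $p_b$. Retile the stretch between these two points with jobs of type $b$. This strictly lowers the net cost, a contradiction.

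Suppose that $z_j\le\theta_j-p^2$. Then $\theta_j>0$, so $\theta_j\le\theta$. There are at least $p$ jobs after time $z_j$. The first $p_a$ of them have types greater than $j$ and lie in $[z_j,\theta_j]$. Two of their endpoints are congruent modulo $p_a$, and retiling with type $a$ gives the same contradiction.
\end{proof}

Separation is now a shortest path problem in a layered graph. Layer $0$ is $\{0\}$. Layer $j\in[\tau]$ consists of the at most $2p^2$ integers in $[0,T]$ at distance less than $p^2$ from $\theta_j$. Join $z'$ in layer $j-1$ to $z$ in layer $j$ whenever $z-z'$ is a nonnegative multiple of $p_j$, and give this arc length $\int_{z'}^zL_j$. Each path from layer $0$ to layer $\tau$ is a configuration, and its length is the net cost. By Lemma~\ref{lem:window}, every tight configuration is such a path. So a shortest one is tight, and we find it in time polynomial in $|I|$, $p$ and the encoding length of $\ve\alpha$.

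\subsection{Rounding the Configuration LP}\label{sec:round}

By Proposition~\ref{prop:LP}, we can now solve the Configuration LP in time $\poly(|I|,p)$. If it is infeasible, there is no solution. Otherwise we get an optimum $\ve y$ with at most $\tau+\kappa$ nonzero entries. For each kind $i$, let $\hat{\ve c}^i$ be any configuration of this kind in the support, and let $\ve x$ be the resulting rounding. It satisfies (A2) and has at most $\tau+\kappa$ classes.

The configurations in the support are tight for the same prices. By Lemma~\ref{lem:window}, two of them of the same kind differ by less than $2p^2$ in each $z_j$, and hence by less than $4p^2$ in each $v_j$. So~\eqref{eq:error} gives $\|A\ve x-\ve b^0\|_\infty\le4p^2(\tau+\kappa)$. This completes the proof of Lemma~\ref{lem:sched}.\qed

\section{Kernelizing Huge $N$-fold IP from an Anchor}

We now prove Theorem~\ref{thm:anchor}. Let $\ve x$ be an anchor with $q$ classes and error $\delta$, and put
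\[
G=(2s\Delta+1)^s,\qquad H=\max\{\Delta G,\delta\},\qquad D=G\,(2rH+1)^r .
\]
Note that $\log D$ is polynomial in $r$, $s$, $\log\Delta$ and $\log\delta$.

\subsection{Fixing Most Bricks}

\begin{lemma}\label{lem:prox}
If there is a solution, then some optimal solution $\ve x^*$ satisfies $\|\ve x^*-\ve x\|_1\le D$.
\end{lemma}

\begin{proof}
Take an optimal solution $\ve x^*$ that minimizes $\|\ve x^*-\ve x\|_1$. Each brick of $\ve x^*-\ve x$ lies in the kernel of its block $E^i_2$. Applying Lemma~\ref{lem:zero}(b) to every brick, we write $\ve x^*-\ve x$ as a sum of nonzero \emph{pieces} $\ve g\sqsubseteq\ve x^*-\ve x$. Each piece lives in a single brick, lies in the kernel of its block $E_2^i$, and has $\|\ve g\|_1\le G$.

The vectors $A\ve g$, together with the extra vector $A\ve x-\ve b^0$, have sum zero and entries in $[-H,H]$. Suppose that there are at least $(2rH+1)^r$ pieces. Then Lemma~\ref{lem:zero}(a) yields at least two subfamilies with sum zero, and one of them avoids the extra vector. Let $\ve h$ be the sum of its pieces, so that $\ve 0\ne\ve h\sqsubseteq\ve x^*-\ve x$ and $A\ve h=\ve 0$.

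Both $\ve x+\ve h$ and $\ve x^*-\ve h$ lie coordinatewise between $\ve x$ and $\ve x^*$, so both are assignments. By (A2) we have $f(\ve x+\ve h)\ge f(\ve x)$, and then~\eqref{eq:exchange} gives $f(\ve x^*-\ve h)\le f(\ve x^*)$. Thus $\ve x^*-\ve h$ is an optimal solution closer to $\ve x$, a contradiction. So there are fewer than $(2rH+1)^r$ pieces, each of norm at most $G$.
\end{proof}

We build a new instance whose unknown is the difference $\ve x^*-\ve x$. A class of $\mu$ bricks of type $i$ and value $\ve c$ becomes a block type of multiplicity $\min\{\mu,D\}$ with blocks $E^i_1$ and $E^i_2$. Its configurations are the integer vectors $\ve d$ with
\[
E^i_2\ve d=\ve 0,\qquad \max\{\ve l^i-\ve c,-D\ve 1\}\le\ve d\le\min\{\ve u^i-\ve c,D\ve 1\},
\]
where maximum and minimum are taken coordinatewise. Its objective is $f^i(\ve c+\ve d)-f^i(\ve c)$. The new right-hand side is $\ve b^0-A\ve x$, and the new bound is $k'=k-f(\ve x)$.

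The two instances are equivalent. A solution of the new one, padded with zero bricks and added to $\ve x$, is a solution of the old one whose cost is larger by exactly $f(\ve x)$. Conversely, the optimum of Lemma~\ref{lem:prox} arises in this way, because it differs from $\ve x$ in at most $D$ bricks and by at most $D$ in each entry.

\subsection{Shrinking the Objective}

All numbers in the new instance are now at most $\max\{D,H\}$ in absolute value, except for $k'$ and the coefficients of the objective. For a class $\gamma\in[q]$ and a coordinate $\nu\in[t]$, let $S_{\gamma\nu}$ and $Q_{\gamma\nu}$ be the sums of $d_\nu$ and of $d_\nu^2$ over the bricks of block type $\gamma$. These are integers of absolute value at most $D^3$. The cost of an assignment is $\ve a\ve Q+\ve e\ve S$, where $\ve a\ge\ve 0$ and $\ve e$ collect the quadratic and the linear coefficients. So the cost is at most $k'$ if and only if
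\[
(\ve a,\ve e,k')\cdot(\ve Q,\ve S,-1)\le0 .
\]
Apply Proposition~\ref{prop:FT} to $(\ve a,\ve e,k')$, with $d=2qt+1$ and $M=dD^3+1$, and use the result as the new coefficients and bound. Exactly the same assignments meet the bound as before. The sign of the product with each unit vector is preserved, so the objective stays convex. The new numbers are integers with $\poly(q,t,\log D)$ bits. This proves Theorem~\ref{thm:anchor}, and with it Theorem~\ref{thm:main}.\qed

\subsection{The Conditional Kernel}

Outside scheduling we have no window lemma, so we choose $\hat{\ve c}^i$ with more care.

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Discard types of multiplicity zero. After checking the equations for consistency and deleting redundant rows, we may assume $s\le t$ and $r\le\bar\tau t$. Solve the Configuration LP by Proposition~\ref{prop:LP}. If it is infeasible, output a fixed no-instance. Otherwise let $\ve y$ be the optimum found, and let tightness refer to optimal dual prices.

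We claim that, given tight $\ve c,\ve c'\in\CC^i$ and a rational $\lambda\in[0,1]$, we can compute a tight configuration within $\ell_1$-distance $tG$ of $\ve c+\lambda(\ve c'-\ve c)$. Intersect the real kernel of $E^i_2$ with a closed orthant containing $\ve c'-\ve c$. The algorithmic Carath\'eodory theorem~\cite[Theorem 6.5.11]{GLS}, applied to a cross-section of this cone, gives in polynomial time a representation $\ve c'-\ve c=\sum_\nu\sigma_\nu\ve g_\nu$ with at most $t$ terms. Here $\sigma_\nu>0$, and each $\ve g_\nu$ is the shortest nonzero integer vector on an extreme ray. Such a vector cannot be split further within the cone, so $\|\ve g_\nu\|_1\le G$ by Lemma~\ref{lem:zero}(b). Put $\ve h=\sum_\nu\lfloor\lambda\sigma_\nu\rfloor\ve g_\nu\sqsubseteq\ve c'-\ve c$. Then $\ve c+\ve h$ and $\ve c'-\ve h$ are configurations, and by~\eqref{eq:exchange} both are tight. The first of them proves the claim.

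For each type $i$, consider the average of its configurations with weights $\{y(i,\ve c)\}$. Merging them one at a time by the claim, we get a tight $\hat{\ve c}^i$ within distance $(r+\bar\tau)tG$ of this average. If all these weights are zero, take any configuration of type $i$ in the support. By~\eqref{eq:error}, the rounding of $\ve y$ is an anchor with error $\Delta(r+\bar\tau)^2tG$. It has at most $r+2\bar\tau$ classes, so Theorem~\ref{thm:anchor} applies.
\end{proof}

\section{Conclusions and Research Directions}

Once ties are broken, the prices of the Configuration LP determine its configurations up to a small error, and the kernel follows from a comparison of two integral schedules.

Two steps remain indirect. We find the prices with the ellipsoid method, and we return from integer programming to scheduling through an NP-hardness reduction. Can the windows be located by a combinatorial algorithm? Is there a kernel that only deletes jobs and machines and adjusts the weights and the bound?

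\end{document}
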